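# Explicit length bounds for disk-busting curves on Heegaard surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feller, Sisto and Viaggi computed the length of a curve $\gamma$ on a Heegaard surface from subsurface projections of the two disk sets. They assume that both handlebodies are acylindrical relative to $\gamma$, and their constants are not explicit. We prove a two-sided length formula for curves that merely meet every disk, with explicit constants that are polynomial in the genus. We also estimate the cusp shape of the complement of $\gamma$. An example shows that the original formula must be modified in this generality.

## 1. Introduction

Let $M=H^-\cup_\Sigma H^+$ be a Heegaard splitting of genus $g\ge2$ of a closed orientable 3-manifold. Let $\mathcal D^\pm$ be the set of *disk curves* of $H^\pm$, that is, essential simple closed curves that bound disks in $H^\pm$. A simple closed curve $\gamma\subset\Sigma$ is *disk-busting* if it has positive intersection number with every curve in $\mathcal D^-\cup\mathcal D^+$. Equivalently, $\Sigma-\gamma$ is incompressible on both sides. We write $X$ for the exterior of $\gamma$ in $M$, and put
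$$A=4\pi(g-1).$$

### 1.1 Previous results

The best general result is due to Feller, Sisto and Viaggi [FSV1], building on [FSV2]. Put
$$S_\gamma=S_\gamma(\mathcal D^-,\mathcal D^+)=1+\sum_Y\{\!\{d_Y(\mathcal D^-,\mathcal D^+)\}\!\}_K .$$
The sum is over non-annular subsurfaces $Y$ with $\gamma\subset\partial Y$, and terms at most $K$ are discarded. Let $d_\gamma$ be the annular projection distance between the disk sets. Suppose that both $(H^\pm,\gamma)$ are pared acylindrical and that $S_\gamma$ or $d_\gamma$ is large. They prove that $M$ is hyperbolic and that $\gamma$ is a geodesic of length comparable to $S_\gamma/(S_\gamma^2+d_\gamma^2)$. The threshold and the multiplicative error depend on $g$ in an unspecified way, because the proof uses uniform injectivity and the bilipschitz models of Brock, Canary and Minsky.

Explicit estimates were known in the following special or neighbouring settings.

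* For the double of a pared acylindrical handlebody, reglued by $n\ge14$ Dehn twists about $\gamma$, one has $1.24/(gn^2)<\ell(\gamma)<37.5/n^2$ [FSV3].
* For manifolds homeomorphic to $S\times\mathbb R$, Viaggi [V] bounds $\ell(\partial Y)$ from above using one non-annular projection. The threshold involves $|\chi(Y)|^{345}$ and the bound involves $|\chi(Y)|^{248}$.
* For fibred manifolds, Futer and Schleimer [FS] estimate cusp area and height by arc graph distance. Schmalian [S] relates the cusp shape to the fractional Dehn twist coefficient.

### 1.2 Two combinatorial quantities

Let $\gamma$ be disk-busting, let $N$ be an annular neighbourhood of it, and let $W=\Sigma-\operatorname{int}N$, with boundary circles $p_1,p_2$. Let $\mathcal A_i$ be the graph whose vertices are the isotopy classes of oriented essential simple arcs in $W$ starting on $p_i$. Two arcs are adjacent if they have disjoint representatives. Write $d_i$ for the graph metric.

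For a curve $\delta$ crossing $\gamma$ in minimal position, the arcs of $\delta\cap W$ give a nonempty set $\pi_i(\delta)\subset\mathcal A_i$ of diameter at most 1. Put $d_i(\delta,\delta')=\operatorname{diam}(\pi_i(\delta)\cup\pi_i(\delta'))$.

Fix a hyperbolic metric on $\Sigma$ and a lift $\tilde\gamma\subset\mathbb H^2$ of the geodesic $\gamma$. Let $\theta$ be orthogonal projection to $\tilde\gamma\cong\mathbb R$, scaled so that the deck transformation $\gamma$ acts by $+1$. For a lift of $\delta$ crossing $\tilde\gamma$, let $\xi_i$ be its endpoint on the side of $p_i$. Define $\operatorname{tw}(\delta)$ as the minimum of $\theta(\xi_2)-\theta(\xi_1)$ over such lifts. Since $\delta$ is simple, these numbers differ from each other by at most 1. Set
$$\Delta=1+\min_{\delta^\pm\in\mathcal D^\pm}\big(d_1(\delta^-,\delta^+)+d_2(\delta^-,\delta^+)\big),\qquad t=\operatorname{tw}(\delta^-)-\operatorname{tw}(\delta^+),$$
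where $t$ is computed from any minimising pair.

There is one exception. In the *fibred case*, both $H^\pm$ are $I$-bundles with vertical boundary $N$. Let $\iota^\pm\colon W\to W$ exchange the endpoints of the $I$-fibres, and let $\varphi=\iota^+\iota^-$. In this case we put $\Delta=1+\lim_k d_1(a,\varphi^ka)/k$, for any $a\in\mathcal A_1$, and we compute $t$ from any two essential vertical disks, one on each side.

### 1.3 Results

**Theorem 1.** *Let $\gamma$ be disk-busting. Assume one of the following.*

1. *$X$ is hyperbolic and $(\Delta^2+t^2)/\Delta\ge310A^7$.*
2. *$M$ is hyperbolic and $\gamma$ is isotopic to a closed geodesic of length at most $0.07$.*

*Then $M$ is hyperbolic, $\gamma$ is isotopic to a closed geodesic, and*
$$\frac{2}{A^7}\cdot\frac{\Delta}{\Delta^2+t^2}\ \le\ \ell_M(\gamma)\ \le\ 60A^7\cdot\frac{\Delta}{\Delta^2+t^2}.$$

The inequality in (1) holds as soon as $\Delta$ or $|t|$ is at least $310A^7$. Hyperbolicity of $X$ is necessary for the conclusion. It is automatic if the splitting has Hempel distance at least 3, or if just one of $(H^\pm,\gamma)$ is pared acylindrical (Proposition 11).

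Theorem 1 follows from an estimate with no largeness hypothesis. Let $\mu$ be the meridian of $\gamma$, and let $\lambda$ be the longitude determined by $\Sigma$. If $X$ is hyperbolic, these act as translations of $\mathbb C$. Let $\tau=\mu/\lambda$ be the cusp shape, with the orientations fixed in §2.

**Theorem 2.** *If $\gamma$ is disk-busting and $X$ is hyperbolic, then*
$$|\tau-t|\le A\Delta\qquad\text{and}\qquad\operatorname{Im}\tau\ge\Delta/A^5 .$$

In the pared acylindrical case, $\Delta$ is comparable to $S_\gamma$, and $|t|$ equals $d_\gamma$ up to a universal additive constant (§9). So Theorem 1 contains the main theorem of [FSV1]. It improves that theorem in two ways.

* **Acylindricity is removed on both sides.** This requires a change in the formula: outside the fibred case, $S_\gamma$ is replaced by the minimum of $S_\gamma(\delta^-,\delta^+)$ over pairs of disks. Example 12 shows that the unmodified formula fails.
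* **The threshold and both length bounds are explicit and polynomial in $g$.** This is new even under the hypotheses of [FSV1].

We do not claim that the exponents are optimal. For their special families, [FSV3] and [FS] have better constants.

The counting of short arcs along a sweepout follows [FS]. The use of a short corner of a disk comes from [FSV1, FSV3]. The main new step is Proposition 7, which finds a disk curve within distance $O(\log g)$ of a short arc. Like [FSV1, Proposition 3.1], it starts from the area of an ideal polygon. Like [V], it replaces compactness by a recurrence argument. The new point is that recurrence is used to *shorten* the disk, so essential annuli cause no harm.

## 2. Preliminaries

We use the following known results.

**Filling and drilling** ([HK]; [FPS, Corollary 6.13]). If $X$ is hyperbolic, let $L$ be the normalised length of $\mu$, so that $L^2=|\tau|^2/\operatorname{Im}\tau$. If $L\ge7.823$, then $M$ is hyperbolic, $\gamma$ is isotopic to a geodesic, and
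$$\frac{2\pi}{L^2+16.17}<\ell_M(\gamma)<\frac{2\pi}{L^2-28.78}.\tag{2.1}$$
Conversely, if $M$ is hyperbolic and $\gamma$ is isotopic to a geodesic, then $X$ is hyperbolic [K]. If that geodesic has length at most $0.07$, then (2.1) holds.

**Loop theorem, in cut-and-paste form** ([He1, Chapter 4]). Let $c\subset\partial H$ be a closed curve in general position that is essential in $\partial H$ and null-homotopic in $H$. Then some disk curve is obtained by following edges of the 4-valent graph $c$, each at most once, and rounding corners.

**Tameness and covering theorems** ([B], [C]). The group of a connected essential surface in a finite-volume hyperbolic 3-manifold is geometrically finite, unless the surface is a virtual fibre. An embedded virtual fibre is a fibre or a semi-fibre.

Through §7, we assume that $\gamma$ is disk-busting and that $X$ is hyperbolic.

### The universal cover

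Take $\Sigma\cap X=W$ and identify $H^\pm$ with $H^\pm\cap X$. The boundary of each handlebody is then $W$ together with a copy of $N$ in $\partial X$. Both handlebodies and the components of $W$ are $\pi_1$-injective in $X$. Let $\Gamma=\pi_1X$.

In the universal cover $\tilde X$, call the components of the preimage of $W$ *planes*, and those of the preimages of $H^\pm$ *regions*. They are the edges and vertices of the Bass–Serre tree.

The maximal cusp lifts to a family of horoballs with disjoint interiors, one for each component of $\partial\tilde X$. The word *horoball* always refers to this family. The group $\Gamma$ acts freely on ordered pairs of distinct horoballs.

Each boundary line of a plane determines a horoball, which we call *incident* to the plane. Distinct boundary lines of one plane determine distinct horoballs. Otherwise a conjugate of $\lambda$ would preserve both lines, which is impossible because no component of $W$ is an annulus. This has two consequences.

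* The planes incident to a given horoball form a geodesic line in the tree. In particular, a region meets each component of $\partial\tilde X$ in at most one strip.
* A lift of an essential arc $a$ of $W$, simple or not, joins two distinct horoballs. We write $\ell_X(a)\ge0$ for the distance between them.

### Coordinates

In $\tilde\Sigma$, let $\tilde N$ be the lift of $N$ containing $\tilde\gamma$. Let $\tilde W_i$ be the adjacent component of the preimage of $W$ on the side of $p_i$. Let $P_i$ be the set of boundary lines of $\tilde W_i$ other than the one on $\tilde N$. Then $P_i/\langle\gamma\rangle$ is the set of homotopy classes of essential oriented arcs starting on $p_i$, so it contains the vertex set of $\mathcal A_i$.

Lift the two maps $\Sigma\to\partial H^\pm\subset X$ to maps $j^\pm\colon\tilde\Sigma\to\tilde X$ that agree on $\tilde W_2$. In the upper half-space model, normalise the horoball corresponding to $j^\pm(\tilde N)$ to be $\{\text{height}\ge1\}$. Orient $\lambda$ and $\mu$ so that
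$$j^\pm\circ\gamma=\lambda\circ j^\pm,\qquad j^-=\mu\circ j^+\ \text{ on }\tilde W_1 .$$
After reflecting $\mathbb C$ if necessary, $\operatorname{Im}\tau>0$. Since the cusp is maximal, every nonzero vector of $\mathbb Z\lambda+\mathbb Z\mu$ has length at least 1. Hence
$$|\lambda|\ge1,\qquad|\lambda|^2\operatorname{Im}\tau\ge\sqrt3/2.\tag{2.2}$$

For $x\in P_i$, let $z_i(x)\in\mathbb C$ be the centre of the horoball determined by $j^+(x)$. The map $z_i$ is injective, and $z_i(\gamma x)=z_i(x)+\lambda$. If $x$ represents the arc $a$, this horoball has Euclidean diameter $e^{-\ell_X(a)}$. Recall that two horoballs with centres $z,z'$ and diameters $D,D'$ are at distance $d$, where
$$e^d=|z-z'|^2/(DD').\tag{2.3}$$

## 3. Pleated structures and short arcs

A *decorated structure* $\sigma$ is a complete finite-area hyperbolic metric on $\operatorname{int}W$, together with a horocycle at each cusp. Its area is $A$. Let $L_i$ be the length of the horocycle at $p_i$, and let $\ell_\sigma(a)$ be the signed length of an arc between the horocycles. The signed lengths of the edges of an ideal triangulation are global coordinates on decorated structures [P].

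For an ideal triangulation $T$, let $\sigma_T$ be the structure with $\ell_\sigma=\ell_X$ on the edges of $T$. This is the surface pleated along $T$.

More generally, call $\sigma$ *admissible* if there is a system $E$ of disjoint arcs such that:

* $E$ cuts $W$ into triangles and at most one quadrilateral;
* $\ell_\sigma=\ell_X$ on $E$;
* $\ell_\sigma\ge\ell_X$ on both diagonals of the quadrilateral, if there is one.

The structure $\sigma$ makes each plane a copy of $\mathbb H^2$, with one horodisk for each incident horoball. Define a $\Gamma$-equivariant map $f$ on the lifts of the edges of $E$. It sends each lift isometrically to the corresponding geodesic of $\mathbb H^3$, matching horocycles with horospheres.

**Lemma 3.** *Let $\sigma$ be admissible. If $w,w'$ lie on edges in the same plane, then $d(fw,fw')\le d(w,w')$. Moreover:*

1. *If $w$ is within $r$ of a horodisk, then $fw$ is within $r$ of the corresponding horoball.*
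2. *$\ell_\sigma(a)\ge\ell_X(a)$ for every essential arc $a$.*
3. *If two edges end at the same horodisk, the horospherical distance between their images is at most their horocyclic distance.*
4. *$L_i\ge|\lambda|$ and $L_1+L_2\le A$.*

*Proof.* By subdividing $[w,w']$, we may assume that both points lie on the boundary of one complementary polygon. In the hyperboloid model, represent its horodisks by light-like vectors $v_k$, and the corresponding horoballs by light-like vectors $v_k'$. The quantity $-\langle v_k,v_l\rangle$ is twice the exponential of the signed distance. Thus $-\langle v_k,v_l\rangle\ge-\langle v'_k,v'_l\rangle$ for all $k,l$, with equality along the sides.

A point on a side has the form $rv_k+sv_{k+1}$ with $r,s>0$, and $f$ sends it to $rv'_k+sv'_{k+1}$. Since $\cosh d=-\langle\cdot,\cdot\rangle$, the inequality follows by bilinearity.

Statements (1)–(3) follow by letting points tend to the cusps along edges. Statement (3), applied to an edge and its translate by $\lambda$, gives $L_i\ge|\lambda|$. By (2), the horodisks have disjoint interiors. Their quotients have areas $L_1$ and $L_2$, so $L_1+L_2\le A$. ∎

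Call $a\in\mathcal A_i$ *short* if $\ell_X(a)\le2\log(A/|\lambda|)$. Let $\mathcal S_i$ be the subgraph spanned by the short arcs.

For admissible $\sigma$, expand the cusp at $p_i$ alone until it touches itself. Its area is then at most $A$. The arcs through its self-tangencies are the $\sigma$-shortest arcs from $p_i$ to itself. Call them, with either orientation, the *$i$-systoles* of $\sigma$. They are simple and pairwise disjoint, and they have $\sigma$-length at most $2\log(A/L_i)$. By Lemma 3 they are short.

**Lemma 4.** *The $i$-systoles of all the structures $\sigma_T$ lie in one component of $\mathcal S_i$.*

*Proof.* Any two ideal triangulations are related by flips [P]. Suppose that $T'$ is obtained from $T$ by replacing $e$ with $e'$. Keep the other coordinates fixed. By the Ptolemy relation, $\ell_\sigma(e)+\ell_\sigma(e')$ is then constant. At $\sigma_T$ we have $\ell_\sigma(e')\ge\ell_X(e')$. Increase $\ell_\sigma(e)$ until equality holds. This gives a path of admissible structures from $\sigma_T$ to $\sigma_{T'}$.

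Every structure close enough to a given $\sigma$ has its $i$-systoles among those of $\sigma$, and these are pairwise adjacent. So the component of $\mathcal S_i$ containing the $i$-systoles is locally constant along the path. ∎

Let $\bar z_i\colon\mathcal A_i\to\mathbb C/(\mathbb Z\lambda+\mathbb Z\mu)$ be the map induced by $z_i$. The horoballs of short arcs have diameter at least $D=|\lambda|^2/A^2$. By (2.3), the open disks of radius $D/2$ about their centres are disjoint. Comparing areas gives
$$\#\,\bar z_i(\mathcal S_i)\le\frac{|\lambda|^2\operatorname{Im}\tau}{\pi D^2/4}\le\nu:=\frac4\pi A^4\operatorname{Im}\tau.\tag{3.1}$$

We also need the standard surgery estimate
$$d_i(a,b)\le1+\log_2(1+i(a,b)).\tag{3.2}$$
To prove it, follow $b$ from its initial point to its first intersection with $a$, and then follow $a$ in either direction. This gives two vertices of $\mathcal A_i$ that are disjoint from $a$. Together they meet $b$ at most $i(a,b)-1$ times. Now induct.

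## 4. The estimate for $|\tau-t|$

Each $x\in P_i$ is parallel to a lift of $\gamma$, whose image under $\theta$ is an interval. For fixed $i$, these intervals are pairwise disjoint and are permuted by integer translations. They therefore have length at most 1. Let $\theta(x)$ be the midpoint of the interval of $x$. The function
$$F_i(x)=z_i(x)-\theta(x)\lambda$$
is $\gamma$-invariant, so it descends to $\mathcal A_i$.

**Lemma 5.** *$F_i$ is $A$-Lipschitz on $\mathcal A_i$.*

*Proof.* Extend two adjacent arcs to a triangulation $T$. Choose representatives $x,x'\in P_i$ with $s=\theta(x')-\theta(x)\in[0,1)$. In $\sigma_T$, the edge going to $x'$ lies between the edges going to $x$ and to $\gamma x$. By Lemma 3, $z_i(x')$ is within $A$ of both $z_i(x)$ and $z_i(\gamma x)$. Finally,
$$F_i(x')-F_i(x)=(1-s)\big(z_i(x')-z_i(x)\big)+s\big(z_i(x')-z_i(\gamma x)\big).\qquad∎$$

A lift of a curve $\delta$ that crosses $\tilde\gamma$ also crosses one line $x\in P_1$ and one line $y\in P_2$. Call $(x,y)$ a *corner* of $\delta$. The endpoints of the lift project into the intervals of $x$ and $y$. Hence
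$$|\theta(y)-\theta(x)-\operatorname{tw}(\delta)|\le2.\tag{4.1}$$

The next lemma is the horoball lemma of [FSV3] in our notation.

**Lemma 6.** *Any $\delta^\pm\in\mathcal D^\pm$ have corners $(x^\pm,y^\pm)$ with*
$$|z_2(y^+)-z_1(x^+)|\le2,\qquad|z_2(y^-)-z_1(x^-)-\mu|\le2 .$$

*Proof.* The curve $\delta^\pm\subset\partial H^\pm$ lifts to a closed curve in $\tilde X$. This gives a cyclic sequence of horoballs in which consecutive terms are distinct. Fix a term $O_0$. Among the terms different from $O_0$, let $O$ be one farthest from $O_0$. Apply a deck transformation so that this crossing of $\gamma$ takes place in $j^\pm(\tilde N)$. Then $O$ is centred at $\infty$.

Let $O_0$ have centre $z_0$ and diameter $D_0$. Let a neighbour of $O$ in the sequence have centre $z$ and diameter $D\le1$. Either $z=z_0$, or (2.3) and the choice of $O$ give $|z-z_0|^2/(DD_0)\le1/D_0$. In both cases $|z-z_0|\le1$. So the centres of the two neighbours are within 2 of each other. Since $j^-=\mu\circ j^+$ on $\tilde W_1$, this is the claim. ∎

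**Proof of the first inequality of Theorem 2, outside the fibred case.** Apply Lemma 6 to the minimising pair. Up to an error of modulus at most 4, $\mu$ equals
$$\lambda\big[(\theta(y^-)-\theta(x^-))-(\theta(y^+)-\theta(x^+))\big]+\big[F_2(y^-)-F_2(y^+)\big]-\big[F_1(x^-)-F_1(x^+)\big].$$
By (4.1) and Lemma 5, $|\mu-t\lambda|\le4+4|\lambda|+A(\Delta-1)$. Dividing by $|\lambda|\ge1$ gives $|\tau-t|\le8+A(\Delta-1)\le A\Delta$. ∎

## 5. A disk curve close to the short arcs

**Proposition 7.** *Let $H$ be $H^-$ or $H^+$. There is a disk curve $\delta$ of $H$, minimising $i(\delta,\gamma)$, and there is a triangulation $T$, with the following property. For $i=1,2$, every $i$-systole of $\sigma_T$ is within distance $1+51\log_2A$ of some arc in $\pi_i(\delta)$.*

*Proof.* Let $n$ be the least intersection number of a disk curve of $H$ with $\gamma$. For a disk curve $\delta$ realising $n$, let $\|\delta\|\ge0$ be the sum of $\ell_X(a)$ over the $n$ arcs $a$ of $\delta\cap W$. Among these curves choose $\delta$ with
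$$\|\delta\|<\inf\|\cdot\|+1.\tag{5.1}$$
Let $T$ contain the arcs of $\delta\cap W$, and let $\sigma=\sigma_T$. Fix $i$ and an oriented $i$-systole $b$. We will bound the number of intersections of $\delta$ with $b$.

**Step 1: the polygon.** Let $\tilde H$ be a region covering $H$. It is simply connected, and its boundary is a union of planes and strips. Let $\mathcal K$ be the graph with these planes as vertices and these strips as edges. It has no loop edges, and there is a natural collapsing map $\partial\tilde H\to\mathcal K$. A closed curve in $\partial\tilde H$ that is essential in $\mathcal K$ projects to a curve that is essential in $\partial H$ and null-homotopic in $H$.

A lift $\tilde\delta$ gives a closed edge path of length $n$ in $\mathcal K$ without backtracking. This path is an embedded cycle. Otherwise $\mathcal K$ would contain a shorter embedded cycle, and the loop theorem would contradict the definition of $n$.

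Thus $n\ge2$, and $\tilde\delta$ passes through distinct planes $U_1,\dots,U_n$ and through $n$ distinct strips. By §2, the strips correspond to distinct horoballs. Let $G_j<\Gamma$ be the stabiliser of $U_j$; it preserves $\tilde H$. Let $e_j\subset U_j$ be the oriented geodesic representing $\tilde\delta\cap U_j$.

The geodesics $f(e_j)$ form an ideal polygon in $\mathbb H^3$ with distinct vertices. If $n\ge3$, cone it from one vertex. This gives a convex ideal $n$-gon $R\subset\mathbb H^2$ and a 1-Lipschitz map $R\to\mathbb H^3$. We identify the sides of $R$ isometrically with the $e_j$, so that this map restricts to $f$. If $n=2$, then $f(e_1)=f(e_2)$, and we let $R$ be a single geodesic, regarded as two coincident sides.

**Step 2: crossing points.** A *crossing point* is a point $x\in e_j$ at which $e_j$ crosses a lift of $b$ transversely. Let $\Pi(x)$ be the ordered pair of horoballs at the ends of that oriented lift. Distinct crossing points on $e_j$ have distinct pairs.

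Put one of the two end horodisks of the lift at $\{\operatorname{Im}\ge1\}$. Then $e_j$ is a semicircle disjoint from its translate by $L_i$, so its radius is at most $L_i/2<A$. Hence $x$ has depth at most $\log A$ in this horodisk. Since $\ell_\sigma(b)\le2\log A$, we obtain two facts.

* All crossing points project into a fixed segment $b_0\subset b$ of length at most $4\log A$.
* By Lemma 3, $f(x)$ is within $3\log A$ of both horoballs of $\Pi(x)$.

A horoball within distance $r$ of a point contains a unit ball lying within $r+2$ of that point. By volume, there are fewer than $17e^{2r}$ such horoballs. Since $17e^{12}<A^6$, we get:
$$\text{at most }Q:=A^{24}\text{ ordered pairs of horoballs lie within }3\log A+6\text{ of any point.}\tag{5.2}$$

On each side $e_j$, choose a maximal set of crossing points at mutual distance at least 6. Call these points *marked*. By (5.2), the number of crossing points is at most $Q$ times the number of marked points.

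**Step 3: most marked points are close to another side.** Call a marked point *exposed* if its distance in $R$ from every other side exceeds $1/2$. The half-disks of radius $1/4$ at the exposed points are disjoint and lie in $R$. Each has area at least $\pi/32$, and $R$ has area $(n-2)\pi$. So there are at most $32n$ exposed points.

Call two distinct sides *close* if their distance is at most $1/2$. Two close pairs cannot be linked in the cyclic order. If they were, the connecting segments would cross at a point within $1/2$ of four sides. Each of those sides would subtend an angle of at least $4\arctan e^{-1/2}>\pi/2$ at that point, which is impossible. The close pairs therefore form an outerplanar graph on $n$ vertices. So there are fewer than $4n$ ordered close pairs.

**Step 4: recurrence.** We claim that for each $j\ne k$,
$$\text{at most }A^2Q\text{ marked points of }e_j\text{ lie within }1/2\text{ of }e_k.\tag{5.3}$$
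Suppose that there are more. For each such point $x$, choose a partner $x'\in e_k$ within $1/2$ of it in $R$.

Cover $b_0$ by at most $2\log A+1$ intervals of length 2. Sort the points by the interval into which they project and by the direction in which $e_j$ crosses $b$. There are at most $4\log A+2\le A$ classes. So some class $\mathcal X$ has more than $AQ$ points.

For $w\in U_k$, let
$$m(w)=\#\{(x,h)\in\mathcal X\times G_k:\ d(w,hx')\le1\}.$$
The integral of $m$ over $U_k/G_k$ is $\#\mathcal X$ times the area of a unit disk, so it exceeds $AQ$. The quotient has area at most $A$. Hence $m(w)>Q$ for some $w$.

The points $hx'$ counted by $m(w)$ are within 2 of one another. By Lemma 3, all the corresponding pairs $h\Pi(x)$ lie within $3\log A+5/2$ of a single point. By (5.2), two of these pairs coincide. Since $\Gamma$ acts freely on pairs, they come from distinct points $x,y\in\mathcal X$. We obtain $h\in G_k$ with
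$$h\Pi(x)=\Pi(y),\qquad d(hx',y')\le2 .$$
Interchanging $x$ and $y$ and inverting $h$ if necessary, assume that $x$ precedes $y$ on $e_j$.

Some element of $G_j$ takes the oriented lift of $b$ through $x$ to the one through $y$. This element also takes $\Pi(x)$ to $\Pi(y)$, so it equals $h$. Since $x$ and $y$ lie in the same class,
$$h\in G_j\cap G_k,\qquad d(hx,y)\le2 .$$

**Step 5: shortening.** We have $d(x,y)\ge6$, so the chords $xx'$ and $yy'$ of $R$ are disjoint. The four points therefore occur on $\partial R$ in the cyclic order $x,y,y',x'$.

Identify $W$ with the surface $\sigma$ truncated at a large depth $D$ beyond the decorating horocycles. Choose $D$ so that the truncation removes only the two end rays of each $e_l$ and misses all the segments used below. Represent $\tilde\delta$ by the truncated sides, joined across the strips. The total length of the sides is $\|\delta\|+2nD$. Write this loop as
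$$\alpha\cdot[x,y]\cdot\beta\cdot[y',x'],$$
where $\alpha$ runs from $x'$ to $x$ and $\beta$ runs from $y$ to $y'$. Now form the loop
$$\tilde c=\alpha\cdot[x,h^{-1}y]\cdot h^{-1}\beta\cdot[h^{-1}y',x']\ \subset\ \partial\tilde H .$$
It crosses $n$ strips. We have removed length at least 6 and added length at most 4. So its total length in the planes is at most $\|\delta\|+2nD-2$.

We check that $\tilde c$ is essential in $\mathcal K$. Both $\alpha$ and $h^{-1}\beta$ give nonempty reduced edge paths. Let $v^-$ and $v^+$ be the initial and terminal ideal points of $e_j$. The last edge of $\alpha$ corresponds to $v^-$, and the first edge of $h^{-1}\beta$ corresponds to $h^{-1}v^+$. The crossings at $x$ and $y$ have the same direction. Hence $v^-$ and $h^{-1}v^+$ lie on opposite sides of the lift of $b$ through $x$. These two edges are therefore distinct, and the concatenation is a nonempty reduced closed path.

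Project $\tilde c$ to $\partial H$, perturb it slightly, and apply the loop theorem. We get a disk curve $\delta'$ that meets each circle of $\partial N$ at most $n$ times and has length at most $\|\delta\|+2nD-1$ in $W$. By the definition of $n$, the curve $\delta'$ is in minimal position with $\partial N$, and $\delta'\cap W$ consists of $n$ essential arcs. Each such arc $a$ has length at least $\ell_\sigma(a)+2D\ge\ell_X(a)+2D$. Hence $\|\delta'\|\le\|\delta\|-1$, contradicting (5.1). This proves (5.3).

**Step 6: conclusion.** The total number of crossing points is at most
$$Q(32n+4nA^2Q)\le5nA^{50}.$$
At least $n/2$ of the arcs of $\delta\cap W$ have an endpoint on $p_i$. One of them, say $a$, satisfies $1+i(a,b)\le1+10A^{50}\le A^{51}$. Now apply (3.2). ∎

## 6. Arcs of $W$ that are homotopic in $X$

Without acylindricity, the map $\bar z_i$ need not be injective. We bound its multiplicity. The argument is a version of the nested characteristic subsurface argument; compare [BCSZ].

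**Lemma 8.** *Outside the fibred case, $\bar z_i$ is at most $(3g-3)$-to-one.*

*Proof.* Let $(V_k)_{k\in\mathbb Z}$ be the line of planes incident to the horoball at $\infty$, indexed so that $V_0=j^+(\tilde W_i)$ and $V_{k+2}=\mu V_k$. Fix a finite-area hyperbolic metric on $\operatorname{int}W$.

For $k\ge0$, let $Z_k$ be the set of horoballs incident to both $V_0$ and $V_k$, and let $K_k=\operatorname{Stab}V_0\cap\operatorname{Stab}V_k$. By the tree structure, members of $Z_k$ are incident to all of $V_0,\dots,V_k$, and $K_{k+1}\subset K_k$. We regard members of $Z_k$ as ideal points of these planes. Each is fixed by a conjugate of $\lambda$ that lies in $K_k$. So $K_k$ is non-elementary whenever $Z_k\ne\{\infty\}$.

*Claim 1. Let $h\in\operatorname{Stab}V_0$. If a pair in $Z_k$ and a pair in $hZ_k$ are linked on $\partial_\infty V_0$, then $h\in K_k$.*

Suppose inductively that $hV_l=V_l$, where $l<k$, and that the pairs are linked on $\partial_\infty V_l$. Let $\tilde H$ be the region between $V_l$ and $V_{l+1}$; it is preserved by $h$. The first pair determines a loop in $\partial\tilde H$ running through $V_l$, $V_{l+1}$ and two strips. The second pair determines a loop through $V_l$, $hV_{l+1}$ and two other strips.

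Both loops bound singular disks in $\tilde H$, so their intersection number is even. They cross once in $V_l$. Therefore $hV_{l+1}=V_{l+1}$, and the pairs are linked there too. This proves Claim 1.

For non-elementary $K_k$, let $C_k\subset V_0$ be the convex hull of its limit set. The set $Z_k$ is dense in that limit set. If $h\in\operatorname{Stab}V_0$ and the interiors of $C_k$ and $hC_k$ meet, then there are linked pairs as in Claim 1, so $h\in K_k$. Thus $Y_k=\operatorname{int}C_k/K_k$ embeds in $W$. It has finite area, so it is a finite-type subsurface bounded by simple closed geodesics.

Suppose that $K_{k+2}$ is non-elementary and different from $K_k$. Then $C_{k+2}\subsetneq C_k$. So a boundary geodesic of $Y_{k+2}$ lies in $Y_k$ and is disjoint from $Y_{k+2}$. The maximal number of disjoint simple closed geodesics is therefore smaller in $Y_{k+2}$ than in $Y_k$. For $Y_0$, this number is at most $3g-4$.

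*Claim 2. If $K_k$ is non-elementary, then $K_{k+2}\ne K_k$.*

Otherwise
$$K_k=K_{k+2}\subset\operatorname{Stab}V_2\cap\operatorname{Stab}V_{k+2}=\mu K_k\mu^{-1}.$$
The limit set of $K_k$ in $\hat{\mathbb C}$ is then mapped into itself by $z\mapsto z-\mu$. So the limit set of $\operatorname{Stab}V_0$ lies in no strip parallel to $\lambda$. But $\infty$ is a rank one parabolic point of this group, so the group is geometrically infinite.

A component of $W$ is therefore a fibre or a semi-fibre, and any other component is parallel to it. Then both $H^\pm$ are $I$-bundles with horizontal boundary $W$, which we excluded. This proves Claim 2.

It follows that $Z_{2k}\ne\{\infty\}$ forces $k\le3g-4$.

Now suppose that distinct arcs, represented by $x,x'\in P_i$, have the same image under $\bar z_i$. Then $z_i(x')=z_i(x)+k\mu+m\lambda$ for integers $k,m$. We have $k\ne0$ because $z_i$ is injective, and by symmetry we may assume $k>0$. The horoball at $z_i(x')$ belongs to $Z_{2k}$, so $k\le3g-4$. The arcs in one fibre of $\bar z_i$ are thus labelled by distinct integers that differ by at most $3g-4$. ∎

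## 7. Completion of the proof of Theorem 2

**Proposition 9.** *Outside the fibred case, there are $\delta^\pm\in\mathcal D^\pm$, each minimising the intersection number with $\gamma$ in its disk set, such that*
$$\Delta\le1+d_1(\delta^-,\delta^+)+d_2(\delta^-,\delta^+)\le A^5\operatorname{Im}\tau .$$

*Proof.* By (3.1) and Lemma 8, the graph $\mathcal S_i$ has at most $(3g-3)\nu=\frac3{\pi^2}A^5\operatorname{Im}\tau$ vertices. Take $\delta^\pm$ from Proposition 7. By Lemma 4, their associated $i$-systoles are joined by an embedded path in $\mathcal S_i$. Since the sets $\pi_i(\delta^\pm)$ have diameter at most 1,
$$d_i(\delta^-,\delta^+)\le2+2(1+51\log_2A)+\Big(\frac3{\pi^2}A^5\operatorname{Im}\tau-1\Big).$$
Therefore
$$1+d_1(\delta^-,\delta^+)+d_2(\delta^-,\delta^+)\le7+204\log_2A+\frac6{\pi^2}A^5\operatorname{Im}\tau .$$
Lemma 3 gives $|\lambda|\le A/2$, so (2.2) gives $\operatorname{Im}\tau\ge3/A^2$. Since $A\ge4\pi$,
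$$7+204\log_2A\le A^3\le\tfrac13A^5\operatorname{Im}\tau .$$
Finally, $6/\pi^2+1/3<1$. ∎

Together with §4, this proves Theorem 2 outside the fibred case. The remaining case is close to [FS] and [S]. We include a proof in our normalisation.

**Lemma 10.** *Theorem 2 holds in the fibred case.*

*Proof.* The $I$-fibres induce bijections $J^\pm\colon P_1\to P_2$ with $z_2J^+=z_1$ and $z_2J^-=z_1+\mu$. They are induced by homeomorphisms commuting with $\gamma$, so they preserve the order given by $\theta$. Hence $\theta(J^\pm x)-\theta(x)$ varies by at most 1 as $x$ varies. The corners of a vertical disk curve $\delta^\pm$ have the form $(x,J^\pm x)$. By (4.1),
$$|\theta(J^\pm x)-\theta(x)-\operatorname{tw}(\delta^\pm)|\le3\qquad\text{for all }x\in P_1 .$$

The map $\Phi=(J^+)^{-1}J^-$ induces $\varphi$ on $\mathcal A_1$. It satisfies $z_1\Phi=z_1+\mu$ and $|\theta(\Phi x)-\theta(x)-t|\le6$. Lemma 5 gives
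$$k|\mu-t\lambda|\le6k|\lambda|+A\,d_1(a,\varphi^ka).$$
Letting $k\to\infty$ yields $|\tau-t|\le6+A(\Delta-1)\le A\Delta$.

The map $\varphi$ preserves $\ell_X$. So if $b$ is a 1-systole of $\sigma_T$, then $\varphi^kb$ is a 1-systole of $\sigma_{\varphi^kT}$. These arcs are distinct, because $z_1\Phi=z_1+\mu$. By Lemma 4, $\mathcal S_1$ has an infinite component.

Choose a connected subgraph of it with $\lfloor\nu\rfloor+1$ vertices. By (3.1), two of these vertices have the same image under $\bar z_1$. They have the form $a$ and $\varphi^ka$ with $k\ne0$, and $d_1(a,\varphi^ka)\le\nu$. Hence $\Delta\le1+\nu\le A^5\operatorname{Im}\tau$, using $\operatorname{Im}\tau\ge3/A^2$ as before. ∎

## 8. Proof of Theorem 1

Under either hypothesis, $X$ is hyperbolic. Put $\omega=(\Delta^2+t^2)/\Delta$. We claim that
$$\frac{\omega}{5A^7}\le L^2\le2A^7\omega.\tag{8.1}$$
Theorem 2 gives $|\tau|^2\le(|t|+A\Delta)^2\le2A^2(\Delta^2+t^2)$ and $\operatorname{Im}\tau\ge\Delta/A^5$. This proves the upper bound. For the lower bound there are two cases.

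* If $|t|\ge2A\Delta$, then $|\tau|\ge|t|/2$ and $\operatorname{Im}\tau\le A\Delta$. So $L^2\ge t^2/(4A\Delta)\ge\omega/(8A)$.
* If $|t|<2A\Delta$, then $\omega\le5A^2\Delta$. So $L^2\ge\operatorname{Im}\tau\ge\Delta/A^5\ge\omega/(5A^7)$.

Suppose that $\omega\ge310A^7$. Then $L^2\ge62>7.823^2$, so the filling theorem applies. Inequality (2.1) gives $4/L^2\le\ell_M(\gamma)\le12/L^2$, and (8.1) gives the stated bounds.

It remains to treat hypothesis (2) when $\omega<310A^7$. The upper bound holds because $60A^7/\omega>0.07$. For the lower bound, (2.1) gives $L^2>2\pi/\ell_M(\gamma)-16.17\ge4/\ell_M(\gamma)$. Now apply (8.1). ∎

**Proposition 11.** *Let $\gamma$ be disk-busting. If the splitting has Hempel distance at least 3, or if one of $(H^\pm,\gamma)$ is pared acylindrical, then $X$ is hyperbolic.*

*Proof.* The manifold $X$ is a union of two handlebodies along an incompressible surface, so it is irreducible and Haken. Isotope an incompressible torus to meet $W$ minimally. It is cut into incompressible annuli, lying alternately in $H^-$ and $H^+$. These annuli are of two kinds.

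* An annulus that is boundary parallel in its handlebody is, by minimality, parallel across $N$. Its boundary curves are isotopic to $\gamma$.
* Any other annulus boundary-compresses to an essential disk disjoint from it. Its boundary curves miss a disk curve, so they are not isotopic to $\gamma$.

Adjacent annuli share a curve, so all the annuli are of the same kind. If they are of the second kind, the Hempel distance is at most 2 and neither pair is acylindrical. So they are of the first kind, and the torus is boundary parallel.

If $X$ were Seifert fibred, then $W$ would be horizontal. Both pairs would be $I$-bundles, and hence not acylindrical. Also $M$ would be Seifert fibred or reducible, which forces distance at most 2 [He2]. Thurston's hyperbolization theorem for Haken manifolds now applies. ∎

## 9. Subsurface projections

In this section we exclude the fibred case, which does not occur under the hypotheses of [FSV1].

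**An explicit bound from one projection.** Let $Y\subset W$ be an essential non-annular subsurface with $p_i\subset\partial Y$. Let $\rho_Y$ be the least distance, in the arc graph of $Y$, between the projections of $\mathcal D^-$ and $\mathcal D^+$. Sending an arc of $\mathcal A_i$ to its initial segment in $Y$ is 1-Lipschitz, so $\Delta\ge\rho_Y$. If $X$ is hyperbolic, then $L^2\ge\operatorname{Im}\tau\ge\rho_Y/A^5$. By (2.1),
$$\rho_Y\ge62A^5\quad\Longrightarrow\quad M\text{ is hyperbolic and }\ \ell_M(\gamma)\le12A^5/\rho_Y .$$

**Recovering the theorem of [FSV1].** We use three results of Masur and Schleimer [MS]. They are not needed for Theorems 1 and 2.

1. If $\gamma$ meets every disk of a handlebody, the projection of the disk set to the annulus about $\gamma$ has universally bounded diameter [MS, §10].
2. The same holds for an incompressible non-annular subsurface that meets every disk, unless it is a horizontal boundary component of an essential $I$-bundle in the handlebody [MS, §12].
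3. Consider the graph of arcs with both ends on a given boundary circle $p$. For every large enough $K$, its distance is comparable, up to additive and multiplicative constants, to $\sum_Y\{\!\{d_Y\}\!\}_K$. The sum is over the essential non-annular subsurfaces with $p\subset\partial Y$ [MS, §§7, 17].

By (1), $|t|$ and $d_\gamma$ differ by at most a universal constant.

The graph in (3), for $p=p_i$, is quasi-isometric to $\mathcal A_i$: replace an arc ending on the other circle by the arc that runs along it, around that circle and back. Hence, for large $K$ and with constants depending only on $g$ and $K$,
$$\Delta\ \asymp\ \min_{\delta^\pm\in\mathcal D^\pm}S_\gamma(\delta^-,\delta^+).\tag{9.1}$$

If both pairs are pared acylindrical, then (2) applies to every $Y$ in the sum. So $d_Y(\delta^-,\delta^+)$ and $d_Y(\mathcal D^-,\mathcal D^+)$ differ by a bounded amount. Since (3) holds for all large thresholds, $\Delta\asymp S_\gamma(\mathcal D^-,\mathcal D^+)$. Theorem 1 and Proposition 11 now give the main theorem of [FSV1].

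In general, the minimum in (9.1) cannot be taken term by term.

**Example 12.** Let $F$ have genus at least 2 and one boundary circle. Let $H^+=F\times[0,1]$ and $\gamma=\partial F\times\{1/2\}$. Attach $H^-$ so that $(H^-,\gamma)$ is pared acylindrical. Change the gluing by $\psi^m$ on $F\times\{1\}$, where $\psi$ is pseudo-Anosov. Compose with a power of the Dehn twist about $\gamma$, chosen to keep $d_\gamma$ bounded. Call the resulting manifold $M_m$. By Proposition 11, the exterior of $\gamma$ in $M_m$ is hyperbolic.

Every essential arc of $W$ is part of a vertical disk curve of $H^+$. So for every non-annular $Y$ with $\gamma\subset\partial Y$, the projections of $\mathcal D^-$ and $\mathcal D^+$ to $Y$ intersect. If $d_Y$ means least distance, then $S_\gamma=1$ for all $m$. If $d_Y$ means the diameter of the union, then $S_\gamma=\infty$ for all $m$.

On the other hand, the disk curves of $H^+$ that meet $\gamma$ minimally are vertical. Each of them projects to the same arc in the two copies of $F$. By (2), the two projections of $\mathcal D^-$ are bounded subsets of the arc-and-curve graph of $F$, and $\psi^m$ moves one away from the other. Proposition 9 therefore gives $\operatorname{Im}\tau\to\infty$.

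So $M_m$ is hyperbolic for large $m$, and $\ell_{M_m}(\gamma)\to0$. Under neither reading do $S_\gamma(\mathcal D^-,\mathcal D^+)$ and $d_\gamma$ determine this length up to a bounded factor. Theorem 1 does determine it.

## References

[B] F. Bonahon, *Bouts des variétés hyperboliques de dimension 3*, Ann. of Math. 124 (1986).

[BCSZ] S. Boyer, M. Culler, P. Shalen, X. Zhang, *Characteristic subsurfaces and Dehn filling*, Trans. Amer. Math. Soc. 357 (2005).

[C] R. Canary, *A covering theorem for hyperbolic 3-manifolds and its applications*, Topology 35 (1996).

[FPS] D. Futer, J. Purcell, S. Schleimer, *Effective bilipschitz bounds on drilling and filling*, Geom. Topol. 26 (2022).

[FS] D. Futer, S. Schleimer, *Cusp geometry of fibered 3-manifolds*, Amer. J. Math. 136 (2014).

[FSV1] P. Feller, A. Sisto, G. Viaggi, *Effective hyperbolization and length bounds for Heegaard splittings*, arXiv:2408.06998.

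[FSV2] P. Feller, A. Sisto, G. Viaggi, *Uniform models and short curves for random 3-manifolds*, Compos. Math. 161 (2025).

[FSV3] P. Feller, A. Sisto, G. Viaggi, *Hyperbolic Heegaard splittings and Dehn twists*, arXiv:2304.05990, revised version.

[He1] J. Hempel, *3-Manifolds*, Ann. of Math. Studies 86, 1976.

[He2] J. Hempel, *3-manifolds as viewed from the curve complex*, Topology 40 (2001).

[HK] C. Hodgson, S. Kerckhoff, *Universal bounds for hyperbolic Dehn surgery*, Ann. of Math. 162 (2005).

[K] S. Kojima, *Isometry transformations of hyperbolic 3-manifolds*, Topology Appl. 29 (1988).

[MS] H. Masur, S. Schleimer, *The geometry of the disk complex*, J. Amer. Math. Soc. 26 (2013).

[P] R. Penner, *The decorated Teichmüller space of punctured surfaces*, Comm. Math. Phys. 113 (1987).

[S] M. Schmalian, *Cusp shape and fractional Dehn twists of fibred hyperbolic 3-manifolds*, arXiv:2411.08966.

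[V] G. Viaggi, *Effective length-projection bounds for hyperbolic 3-manifolds diffeomorphic to $S\times\mathbb R$*, arXiv:2504.06097.
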